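\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\CC}{\mathcal C}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\Re}{\operatorname{Re}}

\title{Global solution to the multi-layer KPZ equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the multi-layer KPZ equation on the circle, for which Chandra, Erhard and Shen constructed local solutions, is globally well-posed. Modulo constants, its solutions obey bounds independent of the initial condition, synchronize exponentially fast, and have a unique invariant measure. These results extend to general triangular KPZ systems. We also give a closed formula for the logarithmic renormalization of a KPZ system with a non-diagonal diffusion matrix. For the multi-layer equation, the coefficient of $\log(1/\e)$ in layer $n$ is asymptotic to $-c_*n^{-5/4}$ with $c_*>0$, so it vanishes in at most finitely many layers.
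\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the long-time behaviour and the renormalization of the system
\begin{equation}\label{e:ML}
\partial_t h_i=\partial_x^2h_i+\theta\sum_{j<i}\partial_x^2h_j+(\partial_xh_i)^2+\xi,\qquad 1\le i\le N,
\end{equation}
on the circle $S^1=\R/2\pi\Z$, where $\xi$ is a space-time white noise and $\theta\in\R$. For $\theta=1$ this is the multi-layer KPZ equation of Chandra, Erhard and Shen \cite{CES}. They proved that renormalized solutions converge up to a random positive time.

The system is a special case of the coupled KPZ equation
\begin{equation}\label{e:gen}
\partial_th=A\partial_x^2h+\Gamma(\partial_xh,\partial_xh)+\sigma\xi,\qquad
\Gamma(u,v)_i=\sum_{j,k}\Gamma^i_{jk}u_jv_k .
\end{equation}
Here $h$ takes values in $\R^N$, $\xi$ is a vector of independent white noises, $\sigma$ is any matrix, $\Gamma^i_{jk}=\Gamma^i_{kj}$, and $A$ has positive eigenvalues. We call \eqref{e:gen} \emph{triangular} if
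\[
A_{ij}=0\ \text{ for } j>i,\qquad \Gamma^i_{jk}=0\ \text{ for }\max(j,k)>i .
\]
For $N=1$, pathwise global existence is due to Gubinelli and Perkowski \cite{GP}, and Sauer and Steele \cite{SS} recently proved it for the scalar generalized KPZ equation. Synchronization for $N=1$ goes back to Sinai \cite{Sin} for smooth forcing and was proved for white noise in \cite{Ros,GK}. For systems, the global results known to us require $A$ to be a multiple of the identity. They also require either a trilinear condition, which gives a Gaussian invariant measure \cite{FH,HM}, or a nonlinearity that decouples \cite{FH,FFSV}. They do not apply to \eqref{e:ML} with $\theta\neq0$.

The motivation in \cite{CES} was the multi-layer stochastic heat equation of O'Connell and Warren \cite{OW}. Its free energies formally satisfy
\[
\partial_th_n=\tfrac12\partial_x^2h_n+\sum_{j<n}\partial_x^2h_j+\tfrac12(\partial_xh_n)^2+\xi ,
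\]
up to a function of time. After rescaling, this is \eqref{e:ML} with $\theta=2$. We keep $\theta$ as a parameter because the values $1$ and $2$ turn out to behave differently.

Let $\rho$ be a smooth compactly supported function on $\R^2$, even in space and of integral one. Put $\rho_\e(t,x)=\e^{-3}\rho(t/\e^2,x/\e)$ and $\xi_\e=\rho_\e*\xi$, and consider
\begin{equation}\label{e:eps}
\partial_th_\e=A\partial_x^2h_\e+\Gamma(\partial_xh_\e,\partial_xh_\e)+\sigma\xi_\e-C_\e,\qquad h_\e(0)=h^{(0)}.
\end{equation}
We write $[\,\cdot\,]_\eta$ for the $\eta$-H\"older seminorm in space. Our main result is the following.

\begin{theorem}\label{t:global}
Let \eqref{e:gen} be triangular and let $\eta\in(0,\frac12)$. There are $C,\ell,c\in\R^N$ such that the following holds with $C_\e=\e^{-1}C+\ell\log(1/\e)+c$.
\begin{itemize}
\item[(a)] For every $h^{(0)}\in\CC^\eta(S^1)$ and every $T<\infty$, the solution $h_\e$ exists on $[0,T]$ and converges in probability in $\CC^\eta([0,T]\times S^1)$ to a limit $h$ that does not depend on $\rho$. Almost surely, $h$ is defined for all times and all initial conditions simultaneously.
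\end{itemize}
Suppose also that $\Gamma^i_{ii}\ne0$ for every $i$, as is the case for \eqref{e:ML}.
\begin{itemize}
\item[(b)] For $t\ge1$ one has $\sup_{h^{(0)}}[h(t)]_\eta\le\mathcal R_t$, where each moment of $\mathcal R_t$ is bounded uniformly in $t$.
\item[(c)] There is a deterministic $\beta>0$ such that almost surely
\[
\limsup_{t\to\infty}\frac1t\log\sup_{h^{(0)},\,\tilde h^{(0)}}\,[h(t)-\tilde h(t)]_\eta\le-\beta ,
\]
where $h$ and $\tilde h$ are driven by the same noise. The Markov process $h$, taken modulo constant vectors, has exactly one invariant probability measure.
\end{itemize}
\end{theorem}

Two questions about $\ell$ were raised in \cite{CES}. The first asks for which coefficients the logarithms cancel. When $A$ is a multiple of the identity this was answered in \cite{FH}; see also \cite{KM}. To state the general answer, let $Q$ solve $AQ+QA^\top=\sigma\sigma^\top$, and define three elements of $(\R^N)^{\otimes3}$ by
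\[
B^{(1)}_{abc}=\sum_{j,k}\Gamma^a_{jk}Q_{jb}Q_{kc},\qquad B^{(2)}_{abc}=B^{(1)}_{bac},\qquad B^{(3)}_{abc}=B^{(1)}_{cab}.
\]
Let $A_j$ denote the action of $A$ on the $j$-th factor, and set
\begin{equation}\label{e:U}
U=(A_1A_2+A_2A_3+A_3A_1)^{-1/2}\Big(B^{(3)}-(A_1+A_2)^{-1}\big(A_2B^{(1)}+A_1B^{(2)}\big)\Big).
\end{equation}

\begin{theorem}\label{t:formula}
For any system \eqref{e:gen}, triangular or not, the BPHZ renormalization constant equals $\e^{-1}C+\ell\log(1/\e)+c+o(1)$, where
\begin{equation}\label{e:ell}
\ell_i=\frac1\pi\sum_{j,k}\Gamma^i_{jk}M_{jk},\qquad AM+MA^\top=S+S^\top,\qquad S_{ac}=\sum_{j,k}\Gamma^a_{jk}U_{jkc}.
\end{equation}
Thus the logarithms cancel exactly when the sums in the first formula vanish. This happens in particular if $B^{(1)}$ is totally symmetric.
\end{theorem}

The second question concerns \eqref{e:ML} with $\theta=1$. The authors of \cite{CES} expected the logarithm to survive in the layers $n\ge2$, and checked this by computer for $n=2,3,4$. Write $\ell_n(\theta)$ for the coefficient in layer $n$ of \eqref{e:ML}. It does not depend on $N\ge n$.

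\begin{theorem}\label{t:layers}
\begin{itemize}
\item[(a)] One has $\ell_2(\theta)=\theta^2(2-\theta)^2/(64\sqrt3\,\pi)$. For $N\ge2$, the logarithms cancel in all layers if and only if $\theta\in\{0,2\}$.
\item[(b)] For each $n\ge2$, $\sqrt3\,\pi\,\ell_n(\theta)$ is a non-zero polynomial in $\theta$ with rational coefficients. For transcendental $\theta$, no layer $n\ge2$ has a cancellation.
\item[(c)] There is $c_*>0$, given by \eqref{e:cstar}, such that $n^{5/4}\ell_n(1)\to-c_*$ as $n\to\infty$.
\end{itemize}
\end{theorem}

So the O'Connell--Warren system needs no logarithmic counterterm, while the system of \cite{CES} needs one in all but finitely many layers. We also show that $\ell_n(1)\neq0$ when $n\ge2$ is a power of two (Remark~\ref{r:two}). We have not proved that $\ell_n(1)\ne0$ for \emph{every} $n\ge2$: a finite set of exceptions is not excluded.

The proof of Theorem~\ref{t:global} proceeds one layer at a time and uses two ideas from the scalar theory. One is comparison with a solution restarted from constant data, as in \cite{SS}. The other is Zvonkin's change of variables, used for singular Hamilton--Jacobi equations in \cite{ZZZ,PV,BPSV}; the paper \cite{PV} obtains in this way a lower bound for KPZ that is independent of the initial condition. Our observation is that the logarithm of the Jacobian of this change of variables solves one more layer of a triangular system. The local theory therefore controls it, and no further singular estimates are needed.

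\section{Notation and formulation}\label{s:not}

Primes denote spatial derivatives, $\osc f=\max f-\min f$, and $[h]_\eta=\max_i[h_i]_\eta$. Space-time H\"older norms are parabolic. We fix $\eta<\eta'<\frac12$. In Sections~\ref{s:loc} and~\ref{s:glob} and in Appendix~\ref{a:pde}, constants $C$ and exponents $p$ depend only on $\eta,\eta'$ and the coefficients, and may increase from line to line. For $r\ge2$ we absorb constants into $r^p$.

Let $G$ be the matrix kernel with spatial Fourier transform $\mathbf 1_{t>0}e^{-tk^2A}$. By the Jordan decomposition, its entries are linear combinations of the functions $(t\partial_x^2)^jp_{\nu t}(x)$, where $p_t$ is the heat kernel and $\nu$ is an eigenvalue of $A$. They are even in $x$, smooth away from the origin, and parabolically homogeneous of degree $-1$. The mild form of \eqref{e:eps} is
\[
h_\e=Gh^{(0)}+G*\mathbf 1_{t>0}\big(\Gamma(h_\e',h_\e')+\sigma\xi_\e-C_\e\big).
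\]
Adding a constant vector to $h^{(0)}$ adds it to the solution. Adding a vector $c$ to $C_\e$ subtracts $ct$ from the solution. By Theorem~\ref{t:formula}, whose proof is independent of Section~\ref{s:glob}, it is therefore enough to prove Theorem~\ref{t:global} with the BPHZ constants.

Given a triangular system, we append $N$ auxiliary layers
\begin{equation}\label{e:psi}
\partial_t\psi_n=A_{nn}\big(\psi_n''+(\psi_n')^2\big)+b_n\psi_n'+b_n',\qquad b_n=2\sum_{j\le n}\Gamma^n_{nj}h_j'.
\end{equation}
The system for $(h_1,\dots,h_N,\psi_1,\dots,\psi_N)$ is again triangular and of the form \eqref{e:gen}. We call it the \emph{enlarged system}. The equations for $(h_1,\dots,h_n)$, with or without $\psi_n$, form a closed subsystem. Results about the enlarged system apply to such a subsystem if we give the other layers zero initial data.

\section{Applying the theory of regularity structures}\label{s:loc}

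We need the local theory of \cite{CES} for general coefficients, with polynomial bounds. Let $K$ be a truncation of $G$ as in \cite[Lemmas 5.5 and 7.7]{Hai}, even in $x$ and with small support. We apply the same linear truncation to each entry, so appending layers does not change the original ones. Put
\[
X=K'*\sigma\xi_\e,\qquad Y=K'*\Gamma(X,X),\qquad W=2K'*\Gamma(X,Y).
\]
The BPHZ constant is
\begin{equation}\label{e:bphz}
C_\e=\E\,\Gamma(X,X)+\E\big[\Gamma(Y,Y)+2\Gamma(X,W)\big].
\end{equation}

\begin{proposition}\label{p:loc}
For any system \eqref{e:gen} there are random models $Z_\e$, $\e\in[0,1]$, with the following properties. Let $R_\e(m)$ be $2$ plus the norm of $Z_\e$ on $[m-3,m+3]\times S^1$.
\begin{itemize}
\item[(i)] $Z_\e\to Z_0$ in probability on compact sets, and $Z_0$ does not depend on $\rho$. The sequence $(R_0(m))_{m\in\Z}$ is stationary and ergodic and has moments of all orders.
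\item[(ii)] Let $|t_0-m|\le1$, $r\ge R_\e(m)$ and $[h^{(0)}]_\eta\le r$. Then $Z_\e$ determines a unique solution on $[t_0,t_0+r^{-p}]$ with $h(t_0)=h^{(0)}$, and $\|h-h(t_0,0)\|_{\CC^\eta}\le r^p$. It depends continuously in $\CC^\eta$ on the model and the initial condition. Two such solutions for the same model satisfy
\[
\sup_t\,[h(t)-\tilde h(t)]_\eta\le r^p\,[h^{(0)}-\tilde h^{(0)}]_\eta .
\]
The same holds with $\eta'$ in place of $\eta$.
\item[(iii)] For $\e>0$, this is the classical solution of \eqref{e:eps} with the constant \eqref{e:bphz}. It is smooth for $t>t_0$.
\end{itemize}
\end{proposition}

\begin{proof}
Give the noises homogeneity $-\frac32-\kappa$, where $0<\kappa<\min(\frac1{12},\frac12-\eta')$. Build the regularity structure of \cite{BHZ} for the KPZ rule, with one edge type for each entry of $K$. As in \cite[Section 3]{CES}, the trees are those of the scalar equation with labelled edges. Every tree other than a noise has homogeneity at least $-1-2\kappa$.

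Under this power counting, the BPHZ theorem \cite{CH,HS} states that the BPHZ lifts $Z_\e$ of $\xi_\e$ converge on compact sets, with all moments, to a limit independent of $\rho$. The construction commutes with time shifts of the noise. This gives (i).

For (ii), we may assume $h^{(0)}(0)=0$. We solve
\[
H=\mathcal P\,\mathbf 1_{t>t_0}\big(\Gamma(\mathcal DH,\mathcal DH)+\sigma\Xi\big)+Gh^{(0)}
\]
in the space $\mathcal D^{3/2+2\kappa,\eta}$ of \cite{Hai}, where $\mathcal P$ is abstract convolution with $G$ and $\mathcal D$ is the abstract spatial derivative. The quadratic term lies in $\mathcal D^{\kappa,2\eta-2}$, and $2\eta-2>-2$. We use the product, Schauder and initial data estimates \cite[Proposition 6.12, Theorem 7.1, Lemmas 7.3 and 7.5]{Hai}. For a model of norm $O(1)$ and a time interval of length $\delta$, they bound the right side by
\[
C\delta^{\eta/4}\|H\|^2+C\big(|\sigma|+\|h^{(0)}\|_{\CC^\eta}\big),
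\]
and they give the corresponding bounds for differences of arguments and of models.

Now multiply every tree containing $k$ noises by $r^{-k}$. This turns a model of norm at most $r$ into an admissible model of norm $O(1)$, and replaces $\sigma$ by $r\sigma$. So for $\delta=r^{-p}$ the map is a contraction on a ball of radius $Cr$. Reconstruction gives (ii).

For (iii), expand $\Gamma(\mathcal DH,\mathcal DH)$ as in \cite[Section 4]{CES}. That computation does not use the values of the coefficients. Trees with an odd number of noises have zero expectation, and $K'$ annihilates constants. The coefficient of the possible counterterm linear in $h'$ is an integral of $K'$ against the covariance of $X$. It vanishes because the former is odd in $x$ and the latter is even. What remains is \eqref{e:bphz}.
\end{proof}

\section{Global solutions}\label{s:glob}

In this section the system is triangular, and $Z_\e$ and $R_\e$ refer to the enlarged system.

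\subsection{Comparison within one layer}

Let $\e>0$. Suppose that $h$ and $\bar h$ are smooth solutions of the first $n$ equations which agree in the layers below $n$. Put $\nu=A_{nn}$ and $\lambda=\Gamma^n_{nn}$. Then $g=h_n-\bar h_n$ solves
\begin{equation}\label{e:g}
\partial_tg=\nu g''+\lambda(g')^2+bg',\qquad b=2\sum_{j\le n}\Gamma^n_{nj}\bar h_j'.
\end{equation}
By the maximum principle, $\|g(t)\|_\infty$ and $\osc g(t)$ are non-increasing.

\begin{lemma}\label{l:layer}
There is an integer $p_1$ with the following property. Let $|t_0-m|\le1$, $r\ge R_\e(m)$, $[\bar h(t_0)]_\eta\le r$ and $\delta=r^{-p_1}$. Suppose that $h$ and $\bar h$ are as above on $[t_0,t_0+\delta]$. Then $|\bar h_n(t)-\bar h_n(t_0)|\le1$ on this interval, and
\begin{equation}\label{e:hol}
[g(t_0+\delta)]_{1/2}\le\big(r+\osc g(t_0)\big)^p .
\end{equation}
If $\lambda\neq0$, then moreover
\begin{gather}
[g(t_0+\delta)]_{1/2}\le r^p,\label{e:down}\\
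\osc g(t_0+\delta)\le\big(1-e^{-r^p-C\osc g(t_0)}\big)\osc g(t_0).\label{e:contr}
\end{gather}
The same holds with $\eta'$ in place of $\eta$.
\end{lemma}

\begin{proof}
Let $\Phi$ solve
\[
\partial_t\Phi=\nu\Phi''+b\Phi',\qquad \Phi(t_0,x)=x,
\]
with $\Phi(t,x)-x$ periodic. Its derivative solves $\partial_t\Phi'=\nu(\Phi')''+(b\Phi')'$ and has spatial mean one.

Let $\psi$ be the layer $\psi_n$ of the renormalized enlarged system, started from $\bar h(t_0)$ and $\psi(t_0)=0$. By \eqref{e:psi}, $e^\psi$ solves the same linear equation as $\Phi'$, apart from a constant potential coming from the renormalization. So the two differ by a function of time, and
\[
\Phi'=e^{\psi}\Big/\frac1{2\pi}\int_{S^1}e^\psi\,dx .
\]
In particular, the value of the extra renormalization constant plays no role.

Proposition~\ref{p:loc} bounds the space-time H\"older seminorms of $\psi$ and $\bar h_n$ by $r^p$. For $p_1$ large, we get $|\psi|\le\frac14$ and $|\bar h_n(t)-\bar h_n(t_0)|\le1$ on $[t_0,t_0+\delta]$. Hence $\Phi(t,\cdot)$ is a diffeomorphism of $S^1$ with $e^{-1/2}\le\Phi'\le e^{1/2}$.

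Define $f$ by $g(t,x)=f(t,\Phi(t,x))$. The chain rule turns \eqref{e:g} into
\[
\partial_tf=a\big(\nu f''+\lambda(f')^2\big),\qquad a=(\Phi')^2\circ\Phi^{-1}.
\]
Here $\frac13\le a\le3$ and $[a(t)]_\eta\le r^p$. The three estimates now follow from Lemma~\ref{l:pde}.
\end{proof}

We take $p_1$ so large that $\delta\le1/(N+1)$ and that $2\delta$ is at most the existence time in Proposition~\ref{p:loc}.

\subsection{A priori bounds}

\begin{proposition}\label{p:apriori}
Let $\e>0$. The solution of \eqref{e:eps} is global, and $\sup_{t\le T}\|h(t)\|_{\CC^\eta}$ is bounded in terms of $T$, $\|h^{(0)}\|_{\CC^\eta}$ and $\max_{0\le m\le T+N}R_\e(m)$ only.

If $\Gamma^i_{ii}\ne0$ for all $i$, then every solution started at or before time $m-1$ satisfies
\begin{equation}\label{e:cdfi}
[h(t)]_{\eta'}\le R_\e(m)^p\qquad\text{for }t\in[m,m+1].
\end{equation}
\end{proposition}

\begin{proof}
We use induction on the layer $n$. Suppose that the layers below $n$ are bounded on $[0,T+1]$. Choose $r$ larger than their $\CC^\eta$ norms, than $\|h^{(0)}\|_{\CC^\eta}$, and than the relevant model norms. Let $\delta=r^{-p_1}$. Proposition~\ref{p:loc} bounds $h_n$ on $[0,2\delta]$.

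For $0<t_0\le T$, let $\bar h$ start at time $t_0$ from $(h_1(t_0),\dots,h_{n-1}(t_0),0)$. It exists on $[t_0,t_0+\delta]$, its lower layers are those of $h$, and $|\bar h_n|\le1$. As long as $h_n$ exists, the maximum principle gives
\[
\|h_n(t)\|_\infty\le\|h_n(t_0)\|_\infty+1,\qquad t\in[t_0,t_0+\delta].
\]
Since $\delta$ does not depend on $h_n(t_0)$, iteration bounds $\|h_n\|_\infty$ up to time $T$. Then \eqref{e:hol}, together with $[\bar h_n]_\eta\le r^p$, bounds $[h_n(t_0+\delta)]_\eta$. So $h_n$ cannot blow up before time $T$, and the first claim follows.

For \eqref{e:cdfi}, put $I_n=[m-1+\frac{n+1}{N+1},\,m+1]$. Suppose that $[h_j]_{\eta'}\le r$ on $I_{n-1}$ for all $j<n$, where $r$ is a power of $R_\e(m)$. For $t\in I_n$, the time $t_0=t-\delta$ lies in $I_{n-1}$. With $\bar h$ as before, \eqref{e:down} gives $[h_n(t)]_{\eta'}\le r^p$. After $N$ steps we reach $I_N=[m,m+1]$.
\end{proof}

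\subsection{Proof of Theorem \ref{t:global}}

Take a sequence $\e_k\to0$ along which $Z_{\e_k}\to Z_0$ almost surely on compact sets, and work on this event.

For any initial time and initial condition, the bounds of Proposition~\ref{p:apriori} are uniform in $k$. So $[0,T]$ is covered by finitely many intervals on which Proposition~\ref{p:loc}(ii) applies for all $k$. Continuity on each of them shows that $h_{\e_k}$ converges in $\CC^\eta([0,T]\times S^1)$. The limit is the concatenation of the local solutions for $Z_0$. Every sequence $\e\to0$ has such a subsequence, so (a) follows.

Passing to the limit in \eqref{e:cdfi} gives (b). More precisely, there are integers $r_m=\lceil(R_0(m)+1)^p\rceil$ that bound the seminorms $[h(t)]_\eta$ and $[h(t)]_{\eta'}$ for $t\in[m,m+1]$ and $m\ge1$. They also bound the corresponding quantities at level $\e_k$ for large $k$.

For (c), take two solutions and put $\Delta_n(t)=\osc(h_n-\tilde h_n)(t)$. By interpolation,
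\begin{equation}\label{e:interp}
[h_n(t)-\tilde h_n(t)]_\eta\le Cr_m\,\Delta_n(t)^\vartheta,\qquad \vartheta=1-\eta/\eta',\quad t\in[m,m+1].
\end{equation}
We first work at level $\e_k$. Divide $[m,m+1]$ into intervals $[t_0,t_0+\delta]$ with $\delta=r_m^{-p_1}$. On each of them, let $\bar h$ start from $(h_1(t_0),\dots,h_{n-1}(t_0),\tilde h_n(t_0))$.

By Proposition~\ref{p:loc}(ii) and \eqref{e:interp},
\[
\osc(\bar h_n-\tilde h_n)(t)\le r_m^p\sum_{j<n}\Delta_j(t_0)^\vartheta .
\]
The function $h_n-\bar h_n$ solves \eqref{e:g}, so its oscillation stays below $\Delta_n(t_0)\le Cr_m$. By \eqref{e:contr}, at time $t_0+\delta$ it is at most $(1-q_m)\Delta_n(t_0)$, where $q_m=\exp(-r_m^p)$.

Summing over the $1/\delta$ intervals and letting $k\to\infty$ gives
\begin{equation}\label{e:rec}
\Delta_n(m+1)\le(1-q_m)\Delta_n(m)+E_n(m),\qquad \sup_{[m,m+1]}\Delta_n\le\Delta_n(m)+E_n(m),
\end{equation}
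where
\[
E_n(m)=r_m^p\sum_{j<n}\sup_{[m,m+1]}\Delta_j^\vartheta .
\]
Almost surely $r_m=e^{o(m)}$, by the moment bounds and the Borel--Cantelli lemma. By the ergodic theorem, $\sum_{l\le m}q_l=\bar qm+o(m)$ with $\bar q=\E q_0>0$. If $E_n(m)\le e^{-\beta m+o(m)}$, then \eqref{e:rec} gives
\[
\sup_{[m,m+1]}\Delta_n\le e^{-\min(\beta,\bar q)m+o(m)}.
\]
We have $E_1=0$ and $\Delta_n(1)\le Cr_1$. Induction on $n$ and \eqref{e:interp} now give exponential decay at a deterministic rate, uniformly over the initial conditions.

It remains to treat the invariant measure. The solution map from time $s$ to time $t$ is a limit of functions of the noise on $[s-C\e^2,t+C\e^2]$. So it depends only on the noise on $[s,t]$. These maps compose, and hence $h$ is Markov.

The same recursion, run from time $-m$ to time $0$, shows that the images of the maps from $-m$ to $0$ have diameters tending to zero in $\CC^\eta/\R^N$. These images are nested, so they shrink to a point $h_*$. This point depends only on the past of the noise, and its law is invariant. If an independent initial condition with an invariant law is imposed at time $-m$, the solution at time $0$ has that law and converges to $h_*$. This proves uniqueness.\qed

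\section{Renormalization}

This section proves Theorem~\ref{t:formula}.

\subsection{Form of the constants}

Write $v=(\omega,k)$ and $\|v\|=|\omega|^{1/2}+|k|$, and let dilations act parabolically. The Fourier transform of $G'$ is $g(v)=ik(i\omega+k^2A)^{-1}$. It is homogeneous of degree $-1$ and odd in $k$. The Fourier transform $g_1$ of $K'$ is smooth and odd in $k$, and $g_1-g$ decays rapidly at infinity together with its derivatives. Put $\varphi=|\hat\rho|^2$.

The first term of \eqref{e:bphz} is a contraction of $\Gamma$ with $\int g_1\sigma\sigma^\top g_1^*(v)\,\varphi(\e v)\,dv$. The difference $g_1\sigma\sigma^\top g_1^*-g\sigma\sigma^\top g^*$ is integrable. So by scaling this term is $\e^{-1}C+c+o(1)$.

Call the second term $L_\e$. Since $K'$ annihilates constants, Wick's formula leaves two graphs. Each is an integral over $v_1+v_2+v_3=0$.
\begin{itemize}
\item The \emph{wide} graph comes from $\Gamma(Y,Y)$. It has covariances at $v_1$ and $v_2$, and two kernels at $\pm v_3$.
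\item The \emph{tall} graph comes from $\Gamma(X,W)$. It has covariances at $v_2$ and $v_3$, and kernels at $v_1$ and $\pm v_3$.
\end{itemize}
Let $v_a,v_b$ be the arguments of the two covariances. Differentiating in $\e$ and rescaling gives
\[
-\e\,\partial_\e L_\e=\sum_{\rm graphs}\int J_\e\,\chi,\qquad
\chi=-\partial_\mu\big[\varphi(\mu v_a)\varphi(\mu v_b)\big]_{\mu=1},
\]
where $J_\e$ is the integrand without mollifiers, built from $g_\e(v)=\e^{-1}g_1(v/\e)$. Let $J_0$ be built from $g$. We have $|g_\e-g|\lesssim\|v\|^{-1}\min(1,\e/\|v\|)^{1/2}$, with the corresponding bounds on first derivatives.

In the tall graph, average the integrand over $k_2\mapsto-k_2$ on the region $\|v_2\|\ge4\|v_3\|$. The covariance and $\chi$ are even under this reflection. By oddness, the average of the kernel at $v_1=-v_2-v_3$ is $O(\|v_3\|\,\|v_2\|^{-2})$.

Let $\mathfrak m$ and $\mathfrak M$ be the smallest and the largest of the $\|v_j\|$. After the averaging, both graphs satisfy
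\[
|J_0|\lesssim\mathfrak m^{-2}\mathfrak M^{-4},\qquad
|J_\e-J_0|\lesssim\e^{1/2}\mathfrak m^{-5/2}\mathfrak M^{-4},\qquad
|\chi|\lesssim\min(\mathfrak M,\mathfrak M^{-1}).
\]
Each $v_j$ ranges over a space of homogeneous dimension $3$, so the resulting integrals converge. Hence $-\e\partial_\e L_\e=\ell+O(\e^{1/2})$ with $\ell=\sum\int J_0\chi$. Integrating in $\e$ gives $L_\e=\ell\log(1/\e)+c+o(1)$.

\subsection{Computation of the graphs}

The function $J_0$ is homogeneous of degree $-6$, and $\int_0^\infty\chi(\mu\,\cdot)\,d\mu/\mu=1$. So in the formula for $\ell$ we may replace $\chi$ by the indicator of $1\le|k_3|\le e$. The averaging then amounts to a principal value at infinity in the remaining wave number. With that wave number truncated, the integrals converge absolutely, and we may integrate over the frequencies first.

For fixed wave numbers, the frequency integrals are time integrals. A kernel of duration $t$ is $ik\,e^{-tk^2A}$, and a covariance at time lag $t\ge0$ is $e^{-tk^2A}Q$. Put the root at time $0$ and the two inner vertices at times $-t$ and $-t-\tau$, with $t,\tau>0$. From the earliest time to the latest, the contributions are as follows.
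\begin{itemize}
\item The earlier vertex, placed on line $j$, gives $2ik_jB^{(j)}$. The case $j=3$ is the wide graph and the cases $j=1,2$ make up the tall graph.
\item Integration over $\tau$ applies $(k_1^2A_1+k_2^2A_2+k_3^2A_3)^{-1}$.
\item The later vertex merges lines $1$ and $2$ and applies $-ik_3\,\Gamma\otimes I$. Placing it on the other branch of the root gives the transposed matrix.
\item Integration over $t$ applies $k_3^{-2}\mathcal A^{-1}$, where $\mathcal AM=AM+MA^\top$.
\end{itemize}
Therefore
\[
\ell_i=\int_{1\le|k_3|\le e}\frac{dk_3}{2\pi k_3^2}\sum_{j,k}\Gamma^i_{jk}\big(\mathcal A^{-1}(S_{k_3}+S_{k_3}^\top)\big)_{jk},
\]
where
\[
S_{k_3}=2k_3\,(\Gamma\otimes I)\ {\rm p.v.}\!\int\frac{dk_1}{2\pi}\Big(\sum_jk_j^2A_j\Big)^{-1}\sum_jk_jB^{(j)}.
\]
The last integrand is $O(1/|k_1|)$, so the centre of the truncation does not matter.

For $a_1,a_2,a_3>0$, completing the square gives
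\[
{\rm p.v.}\!\int_\R\frac{(x,\,-1-x,\,1)\,dx}{a_1x^2+a_2(1+x)^2+a_3}
=\frac{\pi}{\sqrt{a_1a_2+a_2a_3+a_3a_1}}\Big(\frac{-a_2}{a_1+a_2},\,\frac{-a_1}{a_1+a_2},\,1\Big).
\]
By holomorphic functional calculus this also holds for the commuting matrices $A_j$. Substituting $k_1=xk_3$ yields $S_{k_3}=|k_3|S$, and \eqref{e:ell} follows. If $B^{(1)}$ is totally symmetric, then the three $B^{(j)}$ coincide and $U=0$.\qed

\begin{remark}
For $A=I$, the criterion is that of \cite{FH}. For \eqref{e:ML} with $\theta=2$, the matrix $A+A^\top$ equals $2\sigma\sigma^\top$. So $Q=I/2$, and $B^{(1)}$ is totally symmetric.
\end{remark}

\section{Logarithmic renormalization of the layers}

We now prove Theorem~\ref{t:layers}. In this section matrix indices start at $0$, so that $\ell_{n+1}=M_{nn}/\pi$.

\subsection{A generating function}

Identify tensors with power series. Then $A$ acts as multiplication by $\alpha(z)=1+\theta z/(1-z)$. Put
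\[
\gamma=2-\theta,\quad d_j=1-z_j,\quad \alpha_j=\alpha(z_j),\quad
e_2=\alpha_1\alpha_2+\alpha_2\alpha_3+\alpha_3\alpha_1,\quad E=e_2+1-\gamma .
\]
The equation for $Q$ gives $Q(z_1,z_2)=1/(d_1d_2(\alpha_1+\alpha_2))$. Expanding in $z_1$, we find
\[
\sum_bQ_{ab}z_2^b=\frac{(\alpha_2+1-\theta)^a}{d_2\,(\alpha_2+1)^{a+1}} .
\]
Since $B^{(1)}_{abc}=Q_{ab}Q_{ac}$, we can sum a geometric series in $a$. With the identity
\[
(\alpha_2+1)(\alpha_3+1)-z_1(\alpha_2+1-\theta)(\alpha_3+1-\theta)=d_1(E+\gamma\alpha_1),
\]
this gives
\[
B^{(j)}=\frac1{d_1d_2d_3\,(E+\gamma\alpha_j)} .
\]
Next, $S_{ac}=U_{aac}$, and $\mathcal A^{-1}$ is division by $\alpha(z)+\alpha(z')$. Hence $M_{nn}=[z_1^nz_2^nz_3^n]\,F$, where
\begin{equation}\label{e:F}
F=\frac{w}{\sqrt{e_2}}\cdot\frac{\alpha_2(B^{(3)}-B^{(1)})+\alpha_1(B^{(3)}-B^{(2)})}{\alpha_1+\alpha_2},\qquad
w=\frac2{\alpha(z_1z_2)+\alpha_3}.
\end{equation}

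\subsection{Dependence on the coupling}

Put $x_j=\alpha_j-1$ and $x_{12}=\alpha(z_1z_2)-1$, and write $\langle f\rangle_n=[z_1^nz_2^nz_3^n]\,f/(d_1d_2d_3)$. The two terms of \eqref{e:F} contribute equally, so
\[
M_{nn}=\big\langle(x_1-x_3)\,\Psi/\Theta\big\rangle_n ,
\]
where
\[
\Psi=\frac{\gamma\alpha_2}{\sqrt{e_2}\,(E+\gamma\alpha_1)(E+\gamma\alpha_3)},\qquad
\Theta=\tfrac14(2+x_{12}+x_3)(2+x_1+x_2).
\]
The series $\Psi$ is symmetric in $z_1,z_3$ and has constant term $\gamma/(16\sqrt3)$. Any series with this symmetry, multiplied by $x_1-x_3$, is annihilated by $\langle\cdot\rangle_n$. Clearly $M_{nn}=0$ for all $n$ if $\theta=0$ or $\gamma=0$.

For $n=1$ we may compute modulo $z_1^2,z_2^2,z_3^2$. Then $\Theta$ is a symmetric series with constant term $1$, plus $\frac14\theta\gamma z_1z_2$. Since $(x_1-x_3)z_1z_2\equiv-\theta z_1z_2z_3$, we obtain
\[
M_{11}=\frac{\theta^2\gamma}4\cdot\frac\gamma{16\sqrt3}.
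\]
This proves (a).

The constant terms of $e_2$, $E+\gamma\alpha_j$ and $\Theta$ are $3$, $4$ and $1$. So $\sqrt3M_{nn}$ is a polynomial in $\theta$ with rational coefficients. Also, $\Theta$ is a symmetric series plus $\frac12x_{12}+O(\theta^2)$. Therefore
\[
M_{nn}=\frac{\langle(x_3-x_1)x_{12}\rangle_n}{16\sqrt3}+O(\theta^3)
=\frac{\theta^2}{16\sqrt3}\Big(n^2-\binom n2\Big)+O(\theta^3).
\]
The leading coefficient is non-zero for $n\ge1$, which proves (b).

\subsection{High layers}

Let $\theta=1$, so that $\alpha_j=1/d_j$. Put
\[
s=d_1+d_2+d_3,\qquad D=d_1d_2d_3,\qquad P_j=D/d_j .
\]
Then $e_2=s/D$, $B^{(j)}=1/(s+P_j)$ and $w=2d_3(1-z_1z_2)/(s-P_3)$. Formula \eqref{e:F} becomes
\begin{equation}\label{e:F1}
F=\frac{2\,(d_1d_2)^{3/2}d_3^{3/2}\,\mathcal N}{\sqrt s\,(s-P_3)\prod_j(s+P_j)},
\end{equation}
with principal branches, where
\[
\mathcal N=(1-z_1z_2)(d_3^2-s)+\frac{1-z_1z_2}{d_1+d_2}\,d_3\,(2s-d_1^2-d_2^2).
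\]
Write $F=d_3^{3/2}V$. We integrate over the torus $z_j=e^{-1/n-i\phi_j}$, in the coordinates $(\phi_1,\phi_3,\omega)\in[-\pi,\pi]^3$ with $\omega=\phi_1+\phi_2+\phi_3$. Cauchy's formula for $\partial_{z_3}^2F$ gives
\[
M_{nn}=\frac1{n(n-1)}\int e^{3+in\omega}z_3^2\Big(d_3^{3/2}\partial_{z_3}^2V-3d_3^{1/2}\partial_{z_3}V+\tfrac34d_3^{-1/2}V\Big)\frac{d\phi_1\,d\phi_3\,d\omega}{(2\pi)^3}.
\]
Put $\mu=n^{-1}+\phi_3^2+|\omega|$ and $\Lambda=\mu+\phi_1^2$. By Lemma~\ref{l:torus}, the three terms in the bracket are bounded by constant multiples of
\[
\Lambda^{-1}\mu^{-7/4},\qquad\Lambda^{-1}\mu^{-5/4},\qquad\Lambda^{-1}\mu^{-1/2}|\phi_3|^{-1/2}.
\]
Since $\int\Lambda^{-1}d\phi_1\lesssim\mu^{-1/2}$, the last two have integrals $O(n^{1/4})$ and $O(\log n)$. They contribute $O(n^{-7/4})$ to $M_{nn}$.

In the first term, substitute $\phi_1=y_1/\sqrt n$, $\phi_3=y_3/\sqrt n$ and $\omega=\tau/n$. Set
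\[
y_2=-y_1-y_3,\qquad H=\tfrac12\sum_jy_j^2,\qquad p_j=H-y_j^2,\qquad\zeta=3+H+i\tau .
\]
If $y_1y_2y_3\ne0$, then as $n\to\infty$,
\[
\sqrt n\,d_j\to iy_j,\qquad ns\to\zeta,\qquad nP_j\to p_j,\qquad n^{3/2}\mathcal N\to iy_3(3\zeta+2H).
\]
Hence $n^{-3/4}F$ converges to
\[
F_\infty=2\prod_j(iy_j)^{3/2}\,\frac{iy_3\,(3\zeta+2H)}{\sqrt\zeta\,(\zeta-p_3)\prod_j(\zeta+p_j)} .
\]
Shifting $z_3$ by $-\zeta'/n$ replaces $\zeta$ by $\zeta+\zeta'$ in these limits, uniformly for small complex $\zeta'$. So $n^{-11/4}d_3^{3/2}\partial_{z_3}^2V\to\partial_\zeta^2F_\infty$. The rescaled integrand is dominated by a multiple of
\[
(1+y_1^2+y_3^2+|\tau|)^{-1}(1+y_3^2+|\tau|)^{-7/4},
\]
which is integrable on $\R^3$.

Let $\mathcal Lf=\frac1{2\pi i}\int e^\zeta f(\zeta)\,d\zeta$, taken along a vertical line to the right of all singularities. The line $\Re\zeta=3+H$ is of this kind, because $|p_j|\le H$. Dominated convergence and two integrations by parts in $\tau$ give
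\[
\lim_{n\to\infty}n^{5/4}M_{nn}=\int_{\R^2}e^{-H}\,\mathcal LF_\infty\,\frac{dy_1\,dy_3}{(2\pi)^2},
\]
and the integral converges absolutely.

To find its sign, we average over permutations of $(y_1,y_2,y_3)$. From $\sum_jy_j=0$ one gets
\[
\sum_j\frac{y_j}{\zeta-p_j}=\frac{y_1y_2y_3\,(2H-3\zeta)}{\prod_j(\zeta-p_j)} .
\]
So the average of $F_\infty$ is $\frac23\prod_j(iy_j)^{5/2}\,\Omega(\zeta)$, where
\[
\Omega(\zeta)=\frac{9\zeta^2-4H^2}{\sqrt\zeta\,\prod_j(\zeta^2-p_j^2)} .
\]
Two of the $y_j$ have the same sign and the third has the opposite sign. Hence
\[
\prod_j(iy_j)^{5/2}=|y_1y_2y_3|^{5/2}e^{\pm5\pi i/4}.
\]
Taking real parts, we find $n^{5/4}\ell_n(1)\to-c_*$ with
\begin{equation}\label{e:cstar}
c_*=\frac{\sqrt2}{12\pi^3}\int_{\R^2}|y_1y_2y_3|^{5/2}e^{-H}\,\mathcal L\Omega\;dy_1\,dy_3 .
\end{equation}

Finally, $\min_jy_j^2\le H/3$, so $p_*=\max_jp_j\ge2H/3$. Therefore
\[
\frac{9\zeta^2-4H^2}{\zeta^2-p_*^2}=9+\frac{9p_*^2-4H^2}{\zeta^2-p_*^2}
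\]
has non-negative coefficients in powers of $1/\zeta$. The same is true of the other two factors $1/(\zeta^2-p_j^2)$. Thus, for $|\zeta|>H$, $\Omega$ is $9\zeta^{-9/2}$ plus a convergent sum of powers $\zeta^{-a}$, $a>9/2$, with non-negative coefficients. Each $\mathcal L\zeta^{-a}$ is the reciprocal of Euler's Gamma function at $a$, and so is positive. Hence $\mathcal L\Omega>0$ and $c_*>0$. This proves (c).\qed

\begin{remark}\label{r:two}
The proof above gives no explicit threshold, but parity gives an explicit infinite family of layers. For $\theta=1$, symmetry in $z_1,z_2$ turns \eqref{e:F} into
\[
4\sqrt3\,M_{nn}=[z_1^nz_2^nz_3^n]\ \sqrt{3D/s}\;w\,\Big(\frac4{s+P_3}-\frac{2d_1}{d_1+d_2}\cdot\frac4{s+P_1}\Big).
\]
Substitute $(z_1,z_2,z_3)=(2u,2v,4x)$ in the first term and $(4x,2u,2v)$ in the second. All coefficients become $2$-adic integers. Also $3D/s\equiv1\pmod4$, so its square root is $1$ modulo $2$.

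In both terms $4/(s+P_j)$ becomes $1/((1-u)(1-v)-x)$. The remaining factors reduce modulo $2$ to $1$ and to $1/((1-u)(1-v))$ respectively. Hence
\[
16^n\cdot4\sqrt3\,M_{nn}\equiv\binom{2n}n^2-\binom{2n+1}n^2\pmod2 .
\]
The right side is odd when $n+1\ge2$ is a power of two, so $\ell_{n+1}(1)\ne0$ for such $n$.
\end{remark}

\begin{remark}
For $\theta=1$, the values listed in \cite{CES} for the first two layers agree with \eqref{e:ell} if $\log\e$ there is read as $\int_{\e^2}^1dt/t$. The signs of their values for layers $3$ and $4$ then agree with the sign in Theorem~\ref{t:layers}(c).
\end{remark}

\appendix

\section{Estimates for the equation without drift}\label{a:pde}

\begin{lemma}\label{l:pde}
Let $\nu>0$, $\lambda\in\R$ and $0<\delta\le1$. Let $f$ be a smooth solution of
\[
\partial_tf=a\big(\nu f''+\lambda(f')^2\big)
\]
on $[0,\delta]\times S^1$, where $\frac13\le a\le3$ and $[a(t)]_\eta\le L$. Put $o(t)=\osc f(t)$. Then
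\[
[f(\delta)]_{1/2}\le\big(2+L+\delta^{-1}+o(\delta/2)\big)^p .
\]
If $\lambda\ne0$, then $o(\delta/2)\le C/\delta$ and $o(\delta)\le\big(1-e^{-C/\delta-Co(0)}\big)\,o(0)$.
\end{lemma}

\begin{proof}
For the first bound we double the variables, following the method of Kruzhkov and of Ishii and Lions \cite{IL}. Let $m=o(\delta/2)$, which we may assume positive. Choose $r_0\in(0,1]$ with
\[
|\lambda|Lm\,r_0^\eta\le\nu/3,\qquad r_0^2<\nu\delta/24 ,
\]
and put $\varphi(u)=m\sqrt{u/r_0}$. Consider
\[
f(t,x)-f(t,y)-\varphi(|x-y|)-2m(\delta-t)/\delta
\]
for $\delta/2\le t\le\delta$ and $|x-y|\le r_0$. This is non-positive when $t=\delta/2$, when $x=y$, and when $|x-y|=r_0$.

Suppose it has a positive maximum. At that point, with $u=|x-y|$,
\[
f'(x)=f'(y)=\pm\varphi'(u),\qquad f''(x)\le\varphi''(u),\qquad -f''(y)\le\varphi''(u).
\]
We also have $(\varphi')^2\le m|\varphi''|$ and $\varphi''\le-m/(4r_0^2)$. The equation then gives
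\[
-\frac{2m}\delta\le\partial_tf(x)-\partial_tf(y)\le\tfrac23\nu\varphi''+|\lambda|Lr_0^\eta(\varphi')^2\le-\frac{\nu m}{12r_0^2},
\]
which contradicts the choice of $r_0$. Hence $[f(\delta)]_{1/2}\le mr_0^{-1/2}$, and the first bound follows.

Now let $\lambda\ne0$. Then $V=e^{\lambda f/\nu}$ solves $\partial_tV=\nu aV''$. We use the Harnack inequality of Krylov and Safonov \cite{KS}: a non-negative solution on $[t-u^2,t+u^2]\times\R$ satisfies $V(t,x)\le CV(t+u^2,y)$ for $|x-y|\le u$, with $C$ depending only on the bounds for $\nu a$.

Apply it $k=\lceil4\pi^2/\delta\rceil$ times with $u=\pi/k$, and use the maximum principle. Every non-negative periodic solution then satisfies
\begin{equation}\label{e:harn}
\max V(\delta/4)\le e^{C/\delta}\min V(\delta/2).
\end{equation}
Since $\max V$ is non-increasing, this gives $o(\delta/2)\le C/\delta$.

Next apply \eqref{e:harn} to $V-\min V(0)$ and to $\max V(0)-V$. One of these is at least $\frac12\osc V(0)$ somewhere at time $\delta/4$. Hence
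\[
\osc V(\delta)\le(1-q)\osc V(0),\qquad q=\tfrac12e^{-C/\delta}.
\]
Put $x=|\lambda|o(0)/\nu$. As $\min V$ is non-decreasing,
\[
\frac{|\lambda|}\nu\,o(\delta)\le\log\big(1+(1-q)(e^x-1)\big)\le x-q(1-e^{-x})\le(1-qe^{-x})\,x .\qedhere
\]
\end{proof}

\section{Bounds on the generating function}

\begin{lemma}\label{l:torus}
The function $F$ in \eqref{e:F1} is holomorphic in the open unit polydisc. On the torus $z_j=e^{-1/n-i\phi_j}$, uniformly in $n$,
\[
|\phi_3|\lesssim|d_3|\lesssim\mu^{1/2},\qquad|\partial_{z_3}^kV|\lesssim\Lambda^{-1}\mu^{-1/2-k},\quad k=0,1,2 .
\]
\end{lemma}

\begin{proof}
For $|z|\le1$ one has $|1-z|^2\le2\Re(1-z)$. Hence $|P_1|\le\Re(d_2+d_3)\le|s|$. Also $s+P_1=(1+d_2)(1+d_3)-z_1$ has modulus at least $\Re(d_2+d_3)$. By symmetry,
\[
\tfrac12|s|\le|s+P_j|\le2|s|\qquad\text{for all }j .
\]
In the same way, $|1-z_1z_2|=|d_1+d_2-P_3|\le2|d_1+d_2|$. The quantities $d_j$, $s$ and $s-P_3=d_3+(1-z_1z_2)$ have positive real parts in the open polydisc. So $F$ is holomorphic there.

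On the torus,
\[
\Re s\asymp n^{-1}+\phi_1^2+\phi_3^2+\omega^2,\qquad\Re(s-P_3)\asymp n^{-1}+\phi_3^2+\omega^2 .
\]
In both cases the imaginary part equals $\omega$ up to a bounded multiple of the real part. It follows that
\[
|s|\asymp|s+P_j|\asymp\Lambda,\qquad|s-P_3|\asymp\mu,\qquad|d_j|\lesssim\Lambda^{1/2},\qquad|d_3|+|1-z_1z_2|\lesssim\mu^{1/2}.
\]
Thus $|\mathcal N|\lesssim\Lambda\mu^{1/2}$ and $|V|\lesssim\Lambda^{-1}\mu^{-1/2}$.

The denominators have bounded derivatives in $z_3$. So these bounds persist, and $V$ stays holomorphic, when $z_3$ moves in a disc of radius a small multiple of $\mu$. Cauchy's estimate gives the bounds on the derivatives. The lower bound on $|d_3|$ is immediate.
\end{proof}

\end{document}
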